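# Fractional mean curvature flow of Lipschitz graphs: convergence to expanders from one maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni and Novaga showed that the rescaled fractional mean curvature flow of an asymptotically conical Lipschitz graph converges in $C^1_{\rm loc}$ to a self-expander. We give an elementary proof: one two-point maximum principle, applied to two explicit barriers. It needs no Krylov–Safonov theory, no iteration over scales and no compactness of families of solutions. It also weakens the hypothesis and gives a rate of convergence.

## 1. Introduction

Fix $n\ge1$ and $s\in(0,1)$. Write $T=1/(1+s)$ and $\langle x\rangle=\sqrt{1+|x|^2}$. The fractional mean curvature of $E\subset\mathbb R^{n+1}$ at $Y\in\partial E$ is
$$H_s(Y,E)=\mathrm{p.v.}\int\frac{\chi_{E^c}(Z)-\chi_E(Z)}{|Z-Y|^{n+1+s}}\,dZ .$$
The subgraphs $E_t$ of $u(\cdot,t)$ move with normal velocity $-H_s$ when
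$$u_t=-\langle Du\rangle\,H_s\big((x,u(x,t)),E_t\big).\tag{1}$$
As in [CN], equations are understood in the viscosity sense. The rescaled solution is
$$\tilde u(y,\tau)=e^{-\tau}u(e^\tau y,t),\qquad t=T\,(e^{(1+s)\tau}-1).$$
Its subgraph is $[(1+s)t+1]^{-1/(1+s)}E_t$.

**Theorem.** *Let $u_0$ be $L$-Lipschitz, with $L\ge1$. Let $\bar u_0$ be positively $1$-homogeneous, with $u_0-\bar u_0=o(|x|)$ at infinity. Let $u,\bar u$ solve (1) with these initial data, and put $U=\bar u(\cdot,T)$. Then*
$$\tilde u(\cdot,\tau)\to U\quad\text{in }C^1_{\rm loc}(\mathbb R^n)\quad\text{as }\tau\to\infty,$$
*and the subgraph $\tilde E$ of $U$, with outer normal $\nu$, satisfies the expander equation $Y\cdot\nu=-H_s(Y,\tilde E)$.*

*More precisely, there are $\alpha\in(0,1)$ and $C$, depending only on $n,s,L$, such that for $\tau\ge1$*
$$|\tilde u(y,\tau)-U(y)|\le C\eta\langle y\rangle,\qquad |D\tilde u(y,\tau)-DU(y)|\le C\big(\eta\langle y\rangle\big)^{\alpha/(1+\alpha)},\tag{2}$$
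*where*
$$\eta=\eta(\tau)=e^{-(1+s)\tau}+\sup_x\frac{|u_0(x)-\bar u_0(x)|}{\sqrt{e^{2\tau}+|x|^2}}\longrightarrow0 .$$
*If $|u_0-\bar u_0|\le K(1+|x|)^{1-\delta}$ with $\delta\in(0,1)$, then $\eta\le(1+2K)e^{-\delta\tau}$.*

### Previous work

For classical mean curvature flow, convergence to expanders is due to Ecker and Huisken [EH]. The anisotropic case is in [CKN]. For the fractional flow it is [CN, Theorem 5.1], which assumes $|u_0-\bar u_0|\le K(1+|x|)^{1-\delta}$ and gives no rate. That is the only earlier proof I know.

The proof in [CN] cuts off the perturbation and traps the solution between two auxiliary families of expanders. It then uses a Hölder estimate in time and the stability theorem for viscosity solutions. For the gradients, it applies the nonlocal Krylov–Safonov theory [Se1, SS] to difference quotients.

This last step is the deep one, and it is delicate. Linearizing the factor $\langle Du\rangle$ produces a drift proportional to $H_s$, which is not bounded a priori for Lipschitz data. Attiogbe, Fall and Weth [AFW], discussing the higher regularity statement of [CN], point out that the linearized operator is outside the classes treated in [Se1, SS].

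### What is new

Lemma 1 replaces all of these ingredients. Its key step absorbs the drift by comparing the increment $z$ with its dilates $(1\pm\kappa)z$. One barrier then gives Lipschitz dependence on the data, and a second gives the $C^{1,\alpha}$ estimate. The theorem follows by scaling. The weaker hypothesis, the rates (2), and a curvature bound conjectured in [CN] are by-products.

No result of [CN] is used. The only outside input to the theorem is the well-posedness of the level set flow [I, CMP], which defines the solution (see the Appendix).

Several ideas are borrowed. Doubling of variables is standard [CIL], as is deriving asymptotics from scaling [GGS, DY]. Cameron [Cam] used the nonlocal gain at a two-point contact for this flow. The second barrier combines Silvestre's use of a barrier driven by an ODE [Si] with Caffarelli's idea of confining a map to shrinking balls whose centers move toward its average [Caf].

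## 2. The equation

Constants $c,C,C_0,\Lambda$ are positive and depend only on $n,s,L$. On $\mathbb R^n$ put
$$d\mu=|z|^{-n-1-s}dz,\qquad \omega_r(z)=\min\{|z|^2/r^2,\ |z|/r\}.$$
For $h\ge0$ and $\theta>0$,
$$\int\omega_r\,d\mu=Cr^{-1-s},\qquad \int h(\theta z)\,d\mu(z)=\theta^{1+s}\int h\,d\mu .\tag{3}$$

Subtract the tangent half-space in the definition of $H_s$ and integrate vertically. Then (1) becomes $u_t=I(p,f)$, where $p=Du(x,t)$,
$$f(z)=u(x+z,t)-u(x,t)-p\cdot z$$
is the *remainder* of $u$ at $(x,t)$ with slope $p$, and
$$I(p,f)=\int F(p,z,f(z))\,d\mu(z),\qquad F(p,z,\sigma)=2\langle p\rangle\int_0^\sigma\Big\langle\frac{p\cdot z+\zeta}{|z|}\Big\rangle^{-n-1-s}d\zeta .$$
For $|p|\le L$ and $|\sigma|\le2L|z|$, differentiation gives
$$F(p,z,0)=0,\qquad \Lambda^{-1}\le\partial_\sigma F\le\Lambda,\qquad |D_pF|\le\Lambda|\sigma| .\tag{4}$$

An **$L$-solution** is a continuous function $u$ on $\mathbb R^n\times[0,\infty)$ with the following properties.

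* It is $L$-Lipschitz in $x$, and $u-u(\cdot,0)$ is bounded on bounded time intervals.
* If a smooth $\varphi$ touches $u$ locally from above at $(x,t)$ with $t>0$, then $\varphi_t\le I(p,f)$. Here $p=D\varphi(x,t)$, and $f$ is the remainder of $u$ with slope $p$. If $\varphi$ touches from below, the reverse inequality holds.

At such a point, $|p|\le L$ and $f$ is $2L$-Lipschitz. Also, $f$ is bounded on one side by a multiple of $\omega_1$, so $I(p,f)$ is a well-defined extended real number.

The viscosity solution of (1) with $L$-Lipschitz data is an $L$-solution; the Appendix gives the routine verification. The class of $L$-solutions is invariant under adding constants, space translations, forward time translations, and the scaling
$$u_\lambda(x,t)=\lambda^{-1}u(\lambda x,\lambda^{1+s}t).$$

## 3. The maximum principle

Let $u,v$ be $L$-solutions and let $\varepsilon>0$. Let $m(t)\in\mathbb R^n$, $a(t)\in\mathbb R$, $b(t)\in(0,1]$ and $r(t)\ge8\Lambda^2\varepsilon$ be $C^1$ functions on $[0,t_1]$. Define
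$$\Psi(y,t)=a+b\langle y/r\rangle,$$
$$W(x,y,t)=v(y,t)-u(x,t)+m\cdot(x-y)+\frac{|x-y|^2}{2\varepsilon}+\varepsilon\Psi(y,t).$$
A *contact point* is a zero $(x_0,y_0,t_0)$ of $W$ such that $t_0>0$ and $W\ge0$ for $t\le t_0$.

In both applications, $W$ will be positive at $t=0$ and *coercive*: it tends to $+\infty$ as $|x|+|y|\to\infty$, uniformly on $[0,t_1]$. Such a $W$ stays positive unless it has a contact point.

**Lemma 1.** *At a contact point, put $\xi=(x_0-y_0)/\varepsilon$. Then $|m+\xi|\le L$ and*
$$\Psi_t+m'\cdot\xi+\frac1{2\Lambda\varepsilon}\int W(x_0+z,y_0+z,t_0)\,d\mu(z)\le C_0\,b\,r^{-1-s}.\tag{5}$$

*Proof.* Write $W=v-u+\Phi$. At the contact point set
$$p=D_x\Phi=m+\xi,\qquad q=-D_y\Phi=p-\varepsilon D\Psi .$$
These are slopes of functions touching $u$ and $v$, so $|p|,|q|\le L$. Also $|p-q|\le\varepsilon b/r$. Let $f$ be the remainder of $u$ at $(x_0,t_0)$ with slope $p$, and $g$ that of $v$ at $(y_0,t_0)$ with slope $q$.

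*Step 1: subtract the equations.* We claim that $f,g\in L^1(\mu)$ and
$$\varepsilon(\Psi_t+m'\cdot\xi)=\Phi_t\le I(p,f)-I(q,g).\tag{6}$$
For smooth solutions this just says $W_t\le0$. In general, minimize
$$v(y,t'')-u(x,t')+\Phi(x,y,t)+j(t'-t)^2+j(t''-t)^2+|x-x_0|^4+|y-y_0|^4+(t-t_0)^2$$
over a small closed neighborhood of $(x_0,y_0,t_0,t_0,t_0)$, subject to $t\le t_0$. The minimum is at most $0$, so the minimizers converge to this point as $j\to\infty$.

For large $j$, varying $t$, $(x,t')$ and $(y,t'')$ in turn gives
$$\Phi_t+2(t-t_0)\le2j(t'-t)+2j(t''-t)\le I(p_j,f_j)-I(q_j,g_j).$$
Here $p_j\to p$ and $q_j\to q$ are the slopes of the test functions. The corresponding remainders $f_j,g_j$ converge pointwise to $f,g$. The test functions have uniformly bounded spatial Hessians, so $f_j\le M\omega_1$ and $g_j\ge-M\omega_1$ with $M$ independent of $j$. Fatou's lemma gives (6).

Since $I(p,f)<+\infty$ and $I(q,g)>-\infty$, (6) forces both to be finite. By (4), $f,g\in L^1(\mu)$.

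*Step 2: use ellipticity.* Let $\psi$ be the first-order Taylor remainder of $\Psi(\cdot,t_0)$ at $y_0$, so that $|\psi|\le2b\,\omega_r$. Expanding $W$ gives
$$0\le W(x_0+z',y_0+z,t_0)=g(z)-f(z')+\varepsilon\psi(z)+\frac{|z'-z|^2}{2\varepsilon}.\tag{7}$$
In particular, the integrand in (5) is $w:=g-f+\varepsilon\psi\ge0$. Insert $I(q,f)$ in (6) and use (4):
$$\Phi_t\le\frac{\Lambda\varepsilon b}{r}\int|f|\,d\mu-\frac1\Lambda\int w\,d\mu+\Lambda\varepsilon\int|\psi|\,d\mu .\tag{8}$$
The first term on the right is the drift discussed in the introduction.

*Step 3: absorb the drift.* Let $\kappa=4\Lambda^2\varepsilon b/r\le\frac12$. Use (7) with $z'=(1\pm\kappa)z$, together with the Lipschitz bound on $f$:
$$f((1\pm\kappa)z)-f(z)\le w(z)+\min\Big\{\frac{\kappa^2|z|^2}{2\varepsilon},\,2L\kappa|z|\Big\}\le w(z)+C\varepsilon b\,\omega_r(z)=:w_1(z).$$
Hence the positive and negative parts of $f$ satisfy
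$$f^+((1+\kappa)z)-f^+(z)\le w_1(z),\qquad f^-(z)-f^-((1-\kappa)z)\le w_1(z).$$
Integrate these using (3). Both $(1+\kappa)^{1+s}-1$ and $1-(1-\kappa)^{1+s}$ are at least $\kappa$, so
$$\kappa\int|f|\,d\mu\le2\int w_1\,d\mu .$$
The drift term in (8) is therefore at most $\frac1{2\Lambda}\int w_1\,d\mu$. Thus
$$\Phi_t+\frac1{2\Lambda}\int w\,d\mu\le C\varepsilon b\int\omega_r\,d\mu,$$
which is (5). ∎

## 4. First barrier: dependence on the data

Put $\|h\|_*=\sup_y|h(y)|/\langle y\rangle$.

**Proposition 2.** *Any two $L$-solutions $u,v$, with initial data $u_0,v_0$, satisfy*
$$\|u(\cdot,t)-v(\cdot,t)\|_*\le C\|u_0-v_0\|_*\qquad(0\le t\le1).$$

*Proof.* The segment from $u_0$ to $v_0$ consists of $L$-Lipschitz functions. By subdividing it, we may assume $2\|u_0-v_0\|_*<1/(8\Lambda^2)$. Take any $\varepsilon$ strictly between these two numbers, and choose
$$m=0,\qquad b=r=1,\qquad \Psi=L^2+2C_0t+\langle y\rangle .$$
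Then
$$W\ge (v-u)(y,t)+\varepsilon\langle y\rangle+\Big(\frac{|x-y|^2}{2\varepsilon}-L|x-y|+\varepsilon L^2\Big).$$
The last bracket is positive. Moreover $v_0-u_0\ge-\varepsilon\langle y\rangle/2$, and $v-u$ differs from $v_0-u_0$ by a bounded function. So $W$ is positive at $t=0$ and coercive on $[0,1]$.

At a contact point, (5) would give $2C_0\le C_0$. Hence $W>0$, and setting $x=y$ yields $u-v\le C\varepsilon\langle y\rangle$. Exchange $u$ and $v$, and let $\varepsilon\downarrow2\|u_0-v_0\|_*$. ∎

In particular, an $L$-solution is determined by its initial datum.

## 5. Second barrier: the gradient estimate

When $v=u$, the inequality $W\ge0$ is a finite-difference form of $|Du-m|^2\le2\Psi$. We let $m$ follow the average of $Du$ over a shrinking ball, while $\Psi$ tends to zero on that ball.

**Proposition 3.** *There is $\alpha=\alpha(n,s,L)\in(0,1)$ such that every $L$-solution is $C^1$ in $x$ for $t>0$, and*
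$$[Du(\cdot,t)]_{C^\alpha(\mathbb R^n)}\le Ct^{-\alpha/(1+s)}.$$

*Proof.* For $0\le t<T$ let $r(t)=(1-t/T)^{1/(1+s)}$, so that $r'=-r^{-s}$. Let $P(t)$ be the average of $Du(\cdot,t)$ over $B_{r(t)}$. Then $|P|\le L$, and $P$ is continuous by the divergence theorem.

Put $A=C_0+3L^2+1$. The exponent $\alpha\le1/(16A)$ will be fixed below. Take $v=u$ and
$$\Psi=r^{2\alpha}\big(L^2+\alpha\langle y/r\rangle\big),\qquad r^{1+s}m'=A\alpha\,(P-m),\quad m(0)=0 .$$
Thus $b=\alpha r^{2\alpha}$, and the linear ODE keeps $|m|\le L$.

Fix $t_1<T$. **We claim that $W>0$ on $[0,t_1]$ for all small $\varepsilon$.** As before, $W$ is positive at $t=0$ and coercive. Suppose it has a contact point; then $|\xi|\le2L$. We work at time $t_0$, and the constants in $O(\varepsilon)$ depend only on $n,s,L,t_1$.

Let $\bar\Psi$ be the average of $\Psi$ over $B_r$, so that $r^{2\alpha}\le\bar\Psi\le2\Psi(y_0)$. Translating $B_r$ by $O(\varepsilon)$ changes the average of $Du$ by $O(\varepsilon)$. Hence, for $|k|\le2L$,
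$$0\le J(k):=\frac1{\varepsilon|B_r|}\int_{B_r}W(y+\varepsilon k,y)\,dy=-k\cdot(P-m)+\frac{|k|^2}2+\bar\Psi+O(\varepsilon).\tag{9}$$

Put $X=\langle y_0/r\rangle$. At the contact point,
$$r^{1+s}\Psi_t=\alpha r^{2\alpha}\big(X-X^{-1}-2L^2-2\alpha X\big)\ge\alpha r^{2\alpha}\big(X/2-3L^2\big).$$
For $y\in B_r$ we have $|y-y_0|\le2rX$. So the integral term in (5) is at least $c\,r^{-1-s}X^{-n-1-s}J(\xi)$, with $c=2^{-n-2-s}|B_1|/\Lambda$. Dividing (5) by $br^{-1-s}$ gives
$$\frac X2+r^{-2\alpha}\Big(A\,\xi\cdot(P-m)+\frac{c}{\alpha X^{n+1+s}}\,J(\xi)\Big)\le A-1 .\tag{10}$$

*The contact cannot be far from the origin.* With $y_1=(x_0+y_0)/2$,
$$0\le W(x_0,y_1)+W(y_1,y_0)-W(x_0,y_0)=\varepsilon\big(\Psi(y_1)-|\xi|^2/4\big).$$
Hence $|\xi|^2\le4\Psi(y_0)+O(\varepsilon)$. Now (9) with $k=-\xi$ gives
$$\xi\cdot(P-m)\ge-4\Psi(y_0)-O(\varepsilon).$$
Insert this in (10) and drop the term containing $J(\xi)\ge0$. For small $\varepsilon$ we obtain
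$$X/2-4A(L^2+\alpha X)\le A .$$
Since $4A\alpha\le\frac14$, it follows that $X\le R:=20AL^2$.

*Nor can it be near.* The number $R$ does not depend on $\alpha$, so we may fix
$$\alpha=A^{-1}\min\{1/16,\ cR^{-n-1-s}\}.$$
Then $c/(\alpha X^{n+1+s})\ge A$. By (9) with $k=\xi$,
$$\xi\cdot(P-m)+J(\xi)\ge r^{2\alpha}-O(\varepsilon).$$
So (10) gives $A-O(\varepsilon)\le A-1$, which is false for small $\varepsilon$. This proves the claim.

Let $t<T$, and let $u(\cdot,t)$ be differentiable at $y$. Take $k=Du(y,t)-m(t)$ and let $\varepsilon\to0$ in $\varepsilon^{-1}W(y+\varepsilon k,y,t)>0$. This gives $|k|^2\le2\Psi(y,t)$, so
$$|Du(\cdot,t)-m(t)|\le Cr(t)^\alpha\quad\text{a.e. in }B_{r(t)} .$$
Apply this to the $L$-solution $u(\cdot+\bar x,\ \cdot+T-t)$, for arbitrary $\bar x\in\mathbb R^n$ and $t\in[0,T)$. It shows that $Du(\cdot,T)$ has essential oscillation at most $C\ell^\alpha$ on every ball of radius $\ell\le1$. For $\ell>1$ the same bound follows from $|Du|\le L$. Thus $u(\cdot,T)$ is $C^1$ and $[Du(\cdot,T)]_{C^\alpha}\le C$. Scaling gives the estimate at all positive times. ∎

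## 6. Proof of the theorem

The function $\bar u_0$ is the pointwise limit of $u_0(\lambda\,\cdot)/\lambda$ as $\lambda\to\infty$, so it is $L$-Lipschitz. By uniqueness, $\bar u_\lambda=\bar u$ for all $\lambda>0$. That is,
$$\bar u(x,t)=\rho\,U(x/\rho),\qquad\rho=\rho(t)=(t/T)^{1/(1+s)}.\tag{11}$$

*The expander equation.* If $\phi$ touches $U$ at $y$, then $\rho\,\phi(x/\rho)$ touches $\bar u$ at $(y,T)$ from the same side. Since $\rho(T)=\rho'(T)=1$, the function $U$ solves
$$U-y\cdot DU=-\langle DU\rangle H_s .$$
With $Y=(y,U(y))$ and $\nu=(-DU,1)/\langle DU\rangle$, this is $Y\cdot\nu=-H_s(Y,\tilde E)$.

*Convergence of the functions.* For $\tau\ge1$ put $\lambda=e^\tau$ and $t_\lambda=T(1-\lambda^{-1-s})\in[T/2,T]$. Then $\tilde u(\cdot,\tau)=u_\lambda(\cdot,t_\lambda)$. Proposition 2 gives
$$\|\tilde u(\cdot,\tau)-\bar u(\cdot,t_\lambda)\|_*\le C\|u_\lambda(\cdot,0)-\bar u_0\|_*=C\sup_x\frac{|u_0(x)-\bar u_0(x)|}{\sqrt{\lambda^2+|x|^2}} .$$
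Applied to $\bar u$ and the zero solution, it also gives $\|U\|_*\le C$. Hence, by (11) with $\rho=\rho(t_\lambda)\ge1-\lambda^{-1-s}$,
$$|\bar u(y,t_\lambda)-U(y)|\le(1-\rho)\big(|U(y)|+L|y|\big)\le C\lambda^{-1-s}\langle y\rangle .$$
These two estimates prove the first bound in (2).

*Convergence of the gradients.* Let $h=\tilde u(\cdot,\tau)-U$. Proposition 3, applied to $u_\lambda$ and $\bar u$, gives $[Dh]_{C^\alpha}\le C$. By Taylor's formula,
$$|Dh(y)|\le C\big(\eta\langle y\rangle/\ell+\ell^\alpha\big)\qquad(0<\ell\le1).$$
If $\eta\langle y\rangle\le1$, take $\ell=(\eta\langle y\rangle)^{1/(1+\alpha)}$. Otherwise use $|Dh|\le2L$. This proves the second bound in (2).

*The size of $\eta$.* For each $\theta>0$ there is $M_\theta$ with $|u_0-\bar u_0|\le\theta|x|+M_\theta$. Hence $\eta\le\lambda^{-1-s}+\theta+M_\theta/\lambda$, and so $\eta\to0$. The last assertion of the theorem follows from
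$$\frac{(1+|x|)^{1-\delta}}{\sqrt{\lambda^2+|x|^2}}\le2(\lambda+|x|)^{-\delta}\le2\lambda^{-\delta}.\qquad∎$$

## 7. Two complements

Neither is used above.

**The expander equation also holds pointwise.** We use the following linear case of the Schauder theorem [Se2, Theorem 1.3]. Let $\Gamma(y,z)$ be even in $z$, bounded between positive constants, and Hölder continuous in $y$ uniformly in $z$. Let $h$ be Hölder continuous. Then any bounded Lipschitz viscosity solution $V$ of
$$\int\big(V(y+z)+V(y-z)-2V(y)\big)\,\Gamma(y,z)\,d\mu(z)=h(y)\quad\text{in }B_1$$
is a classical solution, of class $C^{1+s+\beta}_{\rm loc}(B_1)$ for some $\beta>0$.

Symmetrizing $I$ in $z$ shows that $U$ solves an equation of this form, with $h=(U-y\cdot DU)/\langle DU\rangle$. The coefficient $\Gamma(y,z)$ is the mean of $\langle\cdot\rangle^{-n-1-s}$ between the two slopes
$$\frac{U(y+z)-U(y)}{|z|}\quad\text{and}\quad\frac{U(y)-U(y-z)}{|z|}.$$
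By Proposition 3, $\Gamma$ is $C^\alpha$ in $y$ uniformly in $z$, and $h$ is locally $C^\alpha$. Given a unit ball, multiply $U$ by a smooth cutoff equal to $1$ on the concentric ball of radius $3$. On the unit ball this changes $h$ by a $C^\alpha$ function. Hence $U\in C^{1+s+\beta}_{\rm loc}$, and the equation holds at every point.

**Speed and curvature decay.** Every $L$-solution satisfies $|u_t|\le Ct^{-s/(1+s)}$ almost everywhere. To see this, translate so that the point considered is $x=0$ and $u_0(0)=0$. For $1\le\lambda\le2$,
$$\|u_\lambda(\cdot,0)-u_0\|_*\le2L(\lambda-1),\qquad\|u_0\|_*\le L .$$
Proposition 2, applied to the pairs $(u_\lambda,u)$ and $(u,0)$, gives $|u(0,\lambda^{1+s})-u(0,1)|\le C(\lambda-1)$. Scaling gives the stated bound.

In particular, the flow from any Lipschitz cone satisfies $|H_s|\le Ct^{-s/(1+s)}$. In [CN, Remark 4.3] this is proved for convex cones and conjectured in general.

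## Appendix. The level set solution is an $L$-solution

We use the basic theory of the level set equation [I, Sections 3–4]; see also [CMP]:

* Bounded Lipschitz data on $\mathbb R^{n+1}$ have a unique bounded continuous viscosity solution.
* Bounded sub- and supersolutions obey the comparison principle.
* A continuous nondecreasing function of a solution is a solution.

Let $V(x,\zeta,t)$ be the solution with datum $\tanh(u_0(x)-\zeta)$. The flow is $E_t=\{V(\cdot,\cdot,t)\ge0\}$.

By (3) and (4), for every $\bar x$ the functions $\phi^\pm=u_0(\bar x)\pm(L\langle x-\bar x\rangle+Ct)$ are a classical supersolution and subsolution of (1). Comparison gives
$$\tanh(\phi^--\zeta)\le V\le\tanh(\phi^+-\zeta).$$
So $u(x,t)=\operatorname{artanh}V(x,0,t)$ is finite and continuous, and $|u-u_0|\le L+Ct$.

A vertical translation of the datum only relabels its level sets. Uniqueness therefore gives $V=\tanh(u(x,t)-\zeta)$, so $E_t$ is the subgraph of $u(\cdot,t)$. Comparing $V$ with $V(x+h,\zeta+L|h|,t)$ shows that $u$ is $L$-Lipschitz in $x$.

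Finally, if $\varphi$ touches $u$, then $\tanh(\varphi-\zeta)$ touches $V$. In [I, Definition 2], the curvature is computed from the test function inside a small ball and from the solution outside it. As the radius tends to zero, the inner contribution vanishes, and the outer one converges by monotone convergence. The limit is the inequality required in Section 2.

## References

[AFW] A. Attiogbe, M. M. Fall, T. Weth, *Short time existence and smoothness of the nonlocal mean curvature flow of graphs*, arXiv:2205.01248.

[Caf] L. Caffarelli, *Regularity theorems for weak solutions of some nonlinear systems*, Comm. Pure Appl. Math. 35 (1982).

[Cam] S. Cameron, *Eventual regularization of fractional mean curvature flow*, arXiv:1905.09184.

[CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

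[CKN] A. Cesaroni, H. Kröner, M. Novaga, *Anisotropic mean curvature flow of Lipschitz graphs and convergence to self-similar solutions*, ESAIM Control Optim. Calc. Var. 27 (2021).

[CMP] A. Chambolle, M. Morini, M. Ponsiglione, *Nonlocal curvature flows*, Arch. Ration. Mech. Anal. 218 (2015).

[CN] A. Cesaroni, M. Novaga, *Fractional mean curvature flow of Lipschitz graphs*, Manuscripta Math. 170 (2023); arXiv:2103.11346.

[DY] H. Du, N. K. Yip, *Stability of self-similar solutions to geometric flows*, arXiv:2108.13538.

[EH] K. Ecker, G. Huisken, *Mean curvature evolution of entire graphs*, Ann. of Math. 130 (1989).

[GGS] M.-H. Giga, Y. Giga, J. Saal, *Nonlinear Partial Differential Equations: Asymptotic Behavior of Solutions and Self-Similar Solutions*, Birkhäuser, 2010.

[I] C. Imbert, *Level set approach for fractional mean curvature flows*, Interfaces Free Bound. 11 (2009); arXiv:0807.2627.

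[Se1] J. Serra, *Regularity for fully nonlinear nonlocal parabolic equations with rough kernels*, Calc. Var. Partial Differential Equations 54 (2015).

[Se2] J. Serra, *$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels*, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1405.0930.

[Si] L. Silvestre, *On the differentiability of the solution to the Hamilton–Jacobi equation with critical fractional diffusion*, Adv. Math. 226 (2011).

[SS] R. Schwab, L. Silvestre, *Regularity for parabolic integro-differential equations with very irregular kernels*, Anal. PDE 9 (2016).
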